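# Mass generation by phase coexistence: the Bardeen–Moshe–Bander fixed point and the singular tricritical line of the O(N) model at infinite and finite N

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the three-dimensional O(N) model at $N=\infty$, a renormalization group trajectory can converge to the Bardeen–Moshe–Bander (BMB) fixed point and still carry a mass. This is known for bare potentials that coincide with the fixed-point potential on a whole interval of fields. We determine the infrared fate and the mass of every tricritical bare potential with no competing ordered phase. A mass survives at a nontrivial fixed point if and only if a massive vacuum is degenerate with the tricritical one. This single condition can be met all along the singular branch of the BMB line. At the BMB fixed point, each mass is produced by exactly one $\phi^{10}$ potential and by none of lower degree, while the pure $\phi^6$ potential reaches the same fixed point without a mass. At finite $N$, within the local potential approximation, we prove that no nontrivial fixed point is massive. A trajectory that stays near a singular fixed point nevertheless keeps its mass down to a scale of order $e^{-NI_0/2}$, with $I_0$ explicit. The same constant controls the exponent $\nu$, through $1/\nu=d-e^{-NI_0+o(N)}$.

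## I. Introduction

A theory whose renormalization group (RG) flow ends at a nontrivial fixed point (FP) is normally massless. The best-known exception is the tricritical O(N) model in $d=3$ at $N=\infty$. Its sextic coupling $\tau$ labels a line of FPs, and Bardeen, Moshe and Bander found that a mass of undetermined size appears at the end of this line [1].

David, Kessler and Neuberger mapped the phase diagram and the flows of the cutoff sextic model, including its first-order transitions [2]. Litim and collaborators solved the functional RG equations and related the mass to a nonanalyticity of the FP potential [3,4]. Fleming, Delamotte and Yabunaka showed that the line continues into a branch of FPs with a cusp, and that both branches have finite-$N$ counterparts [5,6].

Most recently, Yabunaka and Delamotte constructed trajectories that reach the BMB FP with any prescribed mass [7]. Their bare potentials equal the FP potential except at small field, where its singularity is cut off. They gave a necessary condition for a general potential to reach the FP and noted that it is not sufficient. They also found that $\nu$ changes from $1/2$ on the regular branch to $1/3$ on the singular one. For finite $N$, they conjectured that the mass eventually vanishes and raised the possibility of a crossover back to $\nu\simeq1/2$.

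In this work we obtain the necessary and sufficient condition, together with a formula for the mass (Sec. IV). The cusp of the BMB potential turns out not to imply a mass. What produces one is phase coexistence, which requires tuning one parameter instead of a function. It occurs for polynomial interactions and on the whole singular branch (Sec. V).

We then turn to finite $N$. We prove that the mass vanishes and compute the scale at which it does so (Sec. VI). Finally, we show that the exponent of a singular FP differs from $1/d$ only by an exponentially small amount, which we relate to its running mass (Sec. VII).

## II. Nonperturbative renormalization group (NPRG)

We use the flow of the effective action [8] in the local potential approximation (LPA), with the regulator $R_k=(k^2-q^2)\theta(k^2-q^2)$. As in Ref. [7], factors of $N$ and the angular factor are absorbed in $\rho=\phi^2/2$ and in the potential. In units where the ultraviolet cutoff is $\Lambda=1$,

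$$
k\partial_kU_k=k^{d+2}\left[\frac{1-1/N}{k^2+U_k'}+\frac{1/N}{k^2+U_k'+2\rho U_k''}\right].\tag{1}
$$

The running mass is $m_k^2=U_k'(0)$, and the physical mass is $m=\lim_{k\to0}m_k$.

With $\bar\rho=k^{2-d}\rho$ and $\bar U=k^{-d}U_k$, the Wilson–Polchinski potential is [9]

$$
V(\varrho)=\min_{\bar\rho\ge0}\left[\bar U(\bar\rho)+(\sqrt{\bar\rho}-\sqrt\varrho)^2\right].\tag{2}
$$

We set $s=-\ln k$, $\epsilon=2/N$, $w=\varrho-V$ and $g=w'$. At corresponding values of the fields, $g=k^2/(k^2+U_k')>0$. Equation (1) becomes

$$
\partial_sw=d\,w+[1-(d+2)\varrho]\,g+2\varrho g^2+\epsilon\varrho g',\tag{3}
$$

and its derivative is

$$
\partial_sg=\mathcal Lg-2g(1-g),\qquad \mathcal L=\epsilon\varrho\,\partial_\varrho^2+[1+\epsilon-(d+2-4g)\varrho]\,\partial_\varrho.\tag{4}
$$

The linear FP $V=\varrho$, that is $w=0$, describes the ordinary massive phase. We call every other FP nontrivial.

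Below, $\simeq$ means that a ratio tends to one, and $\asymp$ that it stays between two positive constants.

## III. The regular and singular BMB lines in d = 3

At $N=\infty$, the potential $\bar U_\tau$ of the regular FP $\mathcal A(\tau)$ has $\bar U_\tau(1)=1/3$. Its slope $v=\bar U_\tau'$ is given by [3]

$$
\bar\rho=1+\sqrt v\left[F(v)\pm\sqrt{2/\tau}\right],\qquad F(v)=\frac{\sqrt v}{2(1+v)}+\frac32\arctan\sqrt v,\tag{5}
$$

where the sign is that of $\bar\rho-1$. The line ends at $\tau_{\rm BMB}=2/c^2$, with $c=3\pi/4$. At this endpoint the lower branch reads $\bar\rho=J(v)$, where

$$
J(v)=1+\sqrt v\,[F(v)-c]=\int_0^1\frac{q^4\,\mathrm dq}{(q^2+v)^2}.\tag{6}
$$

The function $J$ decreases from 1 to 0, and $J\simeq1/(5v^2)$ at large $v$. We call its inverse $u_0(r)$ and set $u_0=0$ for $r>1$. Then $u_0\simeq\tau_{\rm BMB}(1-r)^2/2$ as $r\to1^-$, and $u_0$ diverges as $r\to0$.

Let $V_\tau$ be the transform (2) of $\bar U_\tau$. The singular FP $S\mathcal A(\tau)$ has the potential $\min(\varrho,V_\tau)$ [5]. For $0<\tau<\tau_{\rm BMB}$ it has a cusp at a point $\varrho_0(\tau)$. By Eq. (3) with $\epsilon=0$, $g$ jumps there from 0 to $g_+(\varrho_0)$, where

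$$
g_+(\varrho)=\frac{5\varrho-1}{2\varrho}.
$$

It follows that $1/5<\varrho_0<1/3$. At $\tau=\tau_{\rm BMB}$ one has $V_\tau\le\varrho$, and the two branches meet. In that case $g=0$ for $\varrho\le1/5$, and $g\simeq\frac{35}4(\varrho-\frac15)$ just above $1/5$.

References [5,6] show, numerically and by a boundary-layer analysis, that these FPs are limits of smooth finite-$N$ FPs along $d=3-\alpha/N$, with $\alpha=36\tau-96\tau^2$. We take this as given in Secs. VI and VII.

## IV. Flow of the dimensionful mass at N = ∞

At $N=\infty$ the model is solved by a saddle point [10]. In $d=3$, up to a constant, it gives $U_k(\rho)=\min_{r\ge\rho}E_k(r,\rho)$, with

$$
E_k(r,\rho)=U_\Lambda(r)+\frac13+\sup_{u>-k^2}\left[u(\rho-r)-\int_k^1\frac{q^4\,\mathrm dq}{q^2+u}\right].\tag{7}
$$

Here $r$ is the mean value of $\varphi^2/2$ for the fluctuating field, and $u$ is the self-energy. The stationarity conditions are

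$$
U_k'(\rho)=u=U_\Lambda'(r),\qquad r-\rho=\int_k^1\frac{q^4\,\mathrm dq}{(q^2+u)^2}.\tag{8}
$$

They are the solution of Eq. (1) by characteristics used in Refs. [3,7]. Where characteristics cross, the minimum selects the lowest free energy and keeps the potential continuous, as in the construction of $S\mathcal A(\tau)$.

Equation (7) is also the Hopf–Lax formula for the large-$N$ flow, and we take it as the definition of that flow. The mean-field analogue is discussed in Ref. [11], and the link between shocks and first-order transitions in Ref. [12].

We consider any continuously differentiable bare potential such that

$$
U_\Lambda(\rho)=\frac\tau6(\rho-1)^3+o(|\rho-1|^3),\qquad \inf_{\rho\ge1+\delta}U_\Lambda>0\quad\text{for all }\delta>0,\tag{9}
$$

with $\tau>0$. The first condition is the tricritical tuning of Ref. [7]. The second excludes a competing ordered phase. The free energy at zero field and fixed $r$ is

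$$
\Phi(r)=E_0(r,0)=U_\Lambda(r)+\int_r^1u_0(r')\,\mathrm dr'.\tag{10}
$$

It vanishes at $r=1$, which is the tricritical vacuum. Let $r_*\le1$ be the *smallest* global minimizer of $\Phi$. Our main result is that

$$
m^2=u_0(r_*)=U_\Lambda'(r_*),\tag{11}
$$

and that exactly one of the following occurs as $k\to0$, for every $\varrho$:

(i) If $\min\Phi<0$, then $V(\varrho)-V(0)\to\varrho$ and $m>0$. This is always the case for $\tau>\tau_{\rm BMB}$.

(ii) If $\Phi>0$ on $[0,1)$, then $V\to V_\tau$ and $m=0$.

(iii) If $\Phi\ge0$ and $\Phi$ vanishes somewhere in $[0,1)$, then $V\to\min(\varrho,V_\tau)$ and $m>0$.

For $\tau=\tau_{\rm BMB}$, cases (ii) and (iii) both lead to the BMB FP. Within the class (9), its basin of attraction is therefore given by $\tau=\tau_{\rm BMB}$ and $\Phi\ge0$.

We first derive Eq. (11). Let $u_k(r)$ solve the second of Eqs. (8) at $\rho=0$. Comparison with Eq. (6) shows that $u_k<u_0$, and that $u_k$ increases to $u_0$ on $(0,1]$ as $k\to0$. Hence

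$$
E_k(r,0)-\Phi(r)=\int_0^r(u_0-u_k)\,\mathrm dr'\tag{12}
$$

is strictly increasing in $r$ and tends to zero uniformly on $[0,1]$.

By monotonicity, every minimizer $r_k$ of $E_k(\cdot,0)$ satisfies $r_k\le r_*$. By uniform convergence, every limit point of $r_k$ minimizes $\Phi$. Thus $r_k\to r_*$. Since $u_0$ diverges at the origin, $r_*>0$ and $\Phi'(r_*)=0$. Equation (11) follows from $m_k^2=U_\Lambda'(r_k)$.

The limit of $V$ rests on three estimates. Choosing $u=u_0(r)$ in Eq. (7) gives

$$
E_k(r,\rho)\ge\Phi(r)+\rho\,u_0(r).\tag{13}
$$

If $r_*<1$, then $u_k(r_*)$ stays away from zero at small $k$, and

$$
E_k(r_*,0)\le\Phi(r_*)+\int_0^k\frac{q^4\,\mathrm dq}{q^2+u_k(r_*)}=\Phi(r_*)+O(k^5).\tag{14}
$$

Finally, set $u=k^2v$ and use $q^4/(q^2+u)=q^2-u+u^2/(q^2+u)$. Locally uniformly in $(x,\bar\rho)$, the quantity $k^{-3}E_k(1+kx,k\bar\rho)$ then converges to

$$
e(x,\bar\rho)=\frac{\tau x^3}6+\frac13+\sup_{v>-1}\left[v(\bar\rho-1-x)-v^2\int_1^\infty\frac{\mathrm dq}{q^2+v}\right].\tag{15}
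$$

Take $\tau\le\tau_{\rm BMB}$ and $\bar\rho>0$. Then $e\to\infty$ as $x\to+\infty$, as the choice $v=0$ shows. The same holds as $x\to-\infty$, by Eq. (13). The stationarity conditions $v=\tau x^2/2$ and $\bar\rho=1+x+\sqrt vF(v)$ are Eq. (5), and they have a unique solution. Therefore $\min_xe=\bar U_\tau(\bar\rho)$.

Now fix $\varrho$, and let $r_k=1+kx_k$ and $\bar\rho_k$ realize the minima in Eqs. (7) and (2). By Eq. (13),

$$
V(\varrho)\ge k^{-3}\Phi(r_k)+k^{-2}\bar\rho_k\,u_0(r_k)+(\sqrt{\bar\rho_k}-\sqrt\varrho)^2 .
$$

In case (i), Eq. (14) gives $V\le k^{-3}\Phi(r_*)+\varrho+o(1)$. The two bounds force $r_k$ to stay below and away from 1, and then $\bar\rho_k\to0$. Thus $V-k^{-3}\Phi(r_*)\to\varrho$. This case includes $\tau>\tau_{\rm BMB}$, because $\Phi=(\tau_{\rm BMB}-\tau)(1-r)^3/6+o((1-r)^3)$ as $r\to1^-$.

In cases (ii) and (iii), Eq. (15) gives $\limsup V\le V_\tau$. In case (iii), Eq. (14) also gives $\limsup V\le\varrho$. The three terms of the lower bound are nonnegative, so each is bounded. With Eq. (9), this excludes $x_k\to+\infty$. Along a subsequence, two possibilities remain:

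- $x_k$ is bounded. Then Eq. (15) gives $\liminf V\ge V_\tau$.
- $x_k\to-\infty$. Then $k^{-2}u_0(r_k)\to\infty$, so $\bar\rho_k\to0$ and $\liminf V\ge\varrho$.

This proves (iii). It also proves (ii) at $\tau_{\rm BMB}$, where $V_\tau\le\varrho$. In case (ii) with $\tau<\tau_{\rm BMB}$, one has $\Phi\ge{\rm const}\,(1-r)^3$ on $[0,1]$. This rules out the second possibility and completes the proof.

The potentials of Ref. [7] belong to case (iii), with $\Phi$ vanishing on the whole interval $[r_*,1]$. Equation (11) reproduces the limiting mass found there. Case (iii) requires much less: one degenerate minimum is enough, and it may occur at any $\tau\le\tau_{\rm BMB}$.

This also explains the value $\nu=1/3$. If an isolated minimum at $r_*$ is shifted by a small amount $\delta$, the linear part of $V$ moves by $\delta/k^3$. The mass does not vanish as a power of $\delta$. It jumps to zero when $\delta$ becomes positive. At $N=\infty$, the singular FPs are thus discontinuity FPs in the sense of Nienhuis and Nauenberg [13], with $\nu=1/d$.

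## V. Polynomial bare potentials at the BMB fixed point

Set $y=1-\rho$. The polynomials of degree at most ten in $\phi$ with the tuning (9) at $\tau_{\rm BMB}$ are

$$
U_\Lambda=-y^3(a_3+a_4y+a_5y^2),\qquad a_3=\frac1{3c^2}.\tag{16}
$$

We find that for every $M>0$, exactly one of them satisfies Eq. (9) and flows to the BMB FP with mass $M$. Its couplings are

$$
a_4=\frac{5W_*-y_*M^2-2a_3y_*^3}{y_*^4},\qquad a_5=\frac{y_*M^2-4W_*+a_3y_*^3}{y_*^5},\tag{17}
$$

where $y_*=M[c-F(M^2)]$ and $3W_*=y_*M^2-M^4/(1+M^2)$. Moreover $a_5>0$, so no $\phi^6$ or $\phi^8$ potential reaches this FP with a mass.

To show this, write $W(y)=\int_{1-y}^1u_0\,\mathrm dr=y^3h(y)$, so that $h(0)=a_3$. Then

$$
\Phi=y^4\,[\psi(y)-a_4-a_5y],\qquad \psi(y)=\int_0^1h'(\theta y)\,\mathrm d\theta.\tag{18}
$$

The main step is to prove that $\psi$ is strictly convex.

The FP equation for $\bar U_{\rm BMB}=1/3-W$ reads $3W=yu_0-u_0^2/(1+u_0)$. With $z=\sqrt{u_0}$ and $S=c-F(z^2)$, Eq. (6) gives $y=zS$, and therefore

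$$
h'(y)=\frac{u_0^2}{(1+u_0)\,y^4}=\frac1{(1+z^2)S^4}\equiv Q(z).\tag{19}
$$

Since $\partial_z^2y=-4/(1+z^2)^3$, the inverse function $z(y)$ is increasing and convex. It is thus enough to show that $Q'>0$ and $Q''>0$.

Let $b=1/(1+z^2)$, $p=zb$ and $A=-S'/S=b(1+b)/S$. Differentiation gives

$$
\frac{Q'}Q=4A-2p,\qquad \frac{Q''}Q=20A^2-\Big(32-\frac8{1+b}\Big)Ap+8p^2-2b.\tag{20}
$$

The inequality $y<1$ implies $A>p(1+b)$, so $Q'>0$. In this range the second expression increases with $A$. Using $p^2=b(1-b)$, we get

$$
Q''/Q\ge b\,(2+4b+12b^2-20b^3).
$$

For $b\le0.9$ this is at least $2b(1-b)(1+3b)>0$. For $b>0.9$ we have $p<0.3$ and $A\ge b(1+b)/c>0.72$, so that $Q''/Q\ge20A^2-8.4A-2>0$. Hence $\psi''>0$ on $[0,1)$.

By Eq. (18), case (iii) occurs exactly when the line $a_4+a_5y$ is tangent to $\psi$ at some $y_*\in(0,1)$. Equation (11) then gives $M=z(y_*)$. The tangency conditions $\Phi=\Phi'=0$ are Eq. (17).

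Convexity also gives $a_4<\psi(0)=c^{-4}$ and $a_5>\psi'(0)=4c^{-6}$. For $y<0$, the bracket in Eq. (16) therefore exceeds $1/(3c^2)+y/c^4+4y^2/c^6$, which has no real zero. The second condition in Eq. (9) holds, and the proof is complete.

Since $\Phi''(r_*)>0$ and $u_0-u_k=O(k^5)$ near $r_*$, these trajectories have $m_k^2=M^2+O(k^5)$. For the potentials of Ref. [7], the approach is only of order $1/|\ln k|$.

As $M\to0$, $(a_4,a_5)\to(c^{-4},4c^{-6})$. The limiting potential has $U_\Lambda'\ge0$, with $U_\Lambda''\ge0$ for $\rho\ge1$ and $2\rho|U_\Lambda''|\le2.5\,y(1-y)$ for $\rho\le1$. Both denominators in Eq. (1) are therefore positive at $k=\Lambda$ whenever $M/\Lambda$ is below a fixed threshold. For larger masses, Eqs. (7) and (2) may begin with a Maxwell construction.

Every other singular FP is reached, with any mass, by a $\phi^{12}$ potential. It suffices to add $y^3(y-y_*)^2(\beta+\kappa y)$ to the potential above, with $\beta y_*^2=(\tau_{\rm BMB}-\tau)/6$. For $\kappa>0$ this keeps $\Phi\ge0$ with the same zeros on $[0,1]$. For $\kappa$ large, it also keeps $U_\Lambda>0$ at $\rho>1$.

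Finally, the pure sextic potential $a_4=a_5=0$ is in case (ii), because $\psi>0$. It flows to the BMB FP and is massless. At $\rho=0$, Eq. (8) becomes $m_kF(m_k^2)=kJ(m_k^2/k^2)$. As $m_k\to0$ the left side behaves as $2m_k^2$, which forces $m_k/k\to\infty$. The large-$v$ form of $J$ then gives

$$
m_k^2\simeq(k^5/10)^{1/3}.\tag{21}
$$

The dimensionless mass diverges, so the cusp does build up, but the physical mass is zero.

## VI. Flow of the dimensionful mass at finite N

We now keep the last term of Eq. (3). Our comparison function is the Kummer function $K(\varrho;\kappa,D)={}_1F_1(\kappa/D;N/2+1;ND\varrho/2)$, with $\kappa,D>0$. It is positive and increasing, and it solves

$$
\epsilon\varrho K''+(1+\epsilon-D\varrho)K'=\kappa K,\qquad K(0)=1.\tag{22}
$$

Let $n=N/2$, $\gamma=\kappa/D$ and $x=D\varrho$. Euler's representation is

$$
K=\frac{\Gamma(n+1)}{\Gamma(\gamma)\Gamma(n+1-\gamma)}\int_0^1e^{nxt}\,t^{\gamma-1}(1-t)^{n-\gamma}\,\mathrm dt .
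$$

Laplace's method then gives, locally uniformly in $x>1$ and $\gamma>0$,

$$
K\simeq\frac{\sqrt{2\pi}}{\Gamma(\gamma)}\,n^{\gamma-1/2}(x-1)^{\gamma-1}e^{n(x-1-\ln x)}.\tag{23}
$$

For $x=1+O(n^{-1/2})$, rescaling $t$ by $n^{-1/2}$ gives instead $K\asymp n^{\gamma/2}$.

The following two bounds hold for every smooth trajectory, at every finite $N$ and in every dimension $d$.

(a) If $g(\varrho_1)\ge\eta_1>0$ at all scales between $k_0$ and $k<k_0$, then

$$
\frac{k^2}{k^2+m_k^2}\ge\eta_1\left[\frac1{K(\varrho_1;2,d+2)}-\frac{k^2}{k_0^2}\right].\tag{24}
$$

(b) Suppose that $g\le\eta<1/2$ on $[0,\varrho_2]$ at all scales between $k_0$ and $k$. Let $M_-^2$ and $M_+^2$ be the minimum and the maximum of $U'_{k_0}$ over the corresponding fields. Then

$$
\frac{k^2}{k^2+M_+^2}-\Delta\le\frac{k^2}{k^2+m_k^2}\le\frac{k^2}{k^2+M_-^2}+\Delta,\qquad \Delta=\frac\eta{K(\varrho_2;2-4\eta,d+2-4\eta)}.\tag{25}
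$$

Both follow from the maximum principle for Eq. (4). No boundary condition is needed at $\varrho=0$. There $\mathcal L=(1+\epsilon)\partial_\varrho$, which is nonnegative at a boundary minimum.

For (a), take $K=K(\cdot\,;2,d+2)$. The operator $\partial_s-\mathcal L+2$ maps $g$ to $2g^2\ge0$, maps $K$ to $-4g\varrho K'\le0$, and annihilates $k^2$. The function

$$
g-\eta_1\left[K/K(\varrho_1)-k^2/k_0^2\right]
$$

is therefore a supersolution. It is nonnegative at $k_0$ and at $\varrho_1$, hence also at $\varrho=0$.

For (b), the functions $g_{M_\pm}=k^2/(k^2+M_\pm^2)\le\eta$ are field-independent solutions of Eq. (4). Each of the differences $g-g_{M_-}$ and $g_{M_+}-g$ is annihilated by the corresponding operator $\partial_s-\mathcal L+2(1-g-g_{M_\mp})$. Each is nonpositive at $k_0$ and at most $\eta$ at $\varrho_2$. Acting on $K(\cdot\,;2-4\eta,d+2-4\eta)$, the same operator gives

$$
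4(\eta-g)\varrho K'+2(2\eta-g-g_{M_\mp})K\ge0 .
$$

Both differences are thus bounded by $\Delta\,K(\varrho)$, which is Eq. (25) at $\varrho=0$.

We draw three consequences.

First, *at finite $N$ no nontrivial FP is massive*. If $g$ converges to a FP other than the linear one, it is eventually bounded below at some $\varrho_1$. Equation (24) then gives $m_k=O(k)$. This proves, within the LPA, the conjecture of Ref. [7] that the mass vanishes.

Second, the mass is exponentially long-lived on the singular branch. Take $d=3-\alpha/N$ and $0<\tau<\tau_{\rm BMB}$, and define

$$
I(\varrho)=\tfrac12\,(5\varrho-1-\ln5\varrho),\qquad I_0=I(\varrho_0(\tau))>0 .
$$

Consider trajectories for which, at all $k\le k_0$, $g$ stays within $\eta$ of its value at $S\mathcal A(\tau)$ on $[0,\varrho_0-\eta]$ and at $\varrho_0+\eta$. Let $k_0$ and $M_\pm$ be of order one. For any $\delta>0$, if $\eta$ is small enough and $N$ is large, then

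$$
\begin{aligned}
(1-\delta)M_-\le m_k\le(1+\delta)M_+&\qquad\text{for } e^{-N(I_0/2-\delta)}\le k\le k_0,\\
\left|N^{-1}\ln(m_k/k)-I_0/2\right|\le\delta&\qquad\text{for } k\le e^{-N(I_0/2+\delta)}.
\end{aligned}\tag{26}
$$

To see this, choose $\varrho_1=\varrho_0+\eta$ and $\varrho_2=\varrho_0-\eta$. By Eq. (23), both $\Delta$ and $1/K(\varrho_1)$ equal $e^{-N[I_0+O(\eta)]}$. They are negligible compared with $k^2$ in the first range, and they dominate it in the second.

The bounds $M_\pm$ have a simple meaning. For an $N=\infty$ trajectory of type (iii) with a single zero $r_*<1$, the minimizers of Sec. IV tend to $r_*$ when $\varrho<\varrho_0$. Both $M_\pm$ then approach the generated mass as $k_0$ is lowered.

We can also apply Eqs. (24) and (25) to the finite-$N$ FPs themselves, and let $k\to0$. If their $g$ converges to that of $S\mathcal A(\tau)$ locally uniformly away from $\varrho_0$, we obtain

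$$
g_0\equiv g(0)=\frac{k^2}{k^2+m_k^2}=e^{-N[I_0+o(1)]}.\tag{27}
$$

Third, at the BMB point $I_0=0$, and a power law replaces the exponential. The $1/N$ term of Eq. (4) matters there when $\varrho-1/5$ and $g$ are both of order $N^{-1/2}$.

Suppose that $g$ stays within $CN^{-1/2}$ of the BMB FP on $[0,1/4]$ for all $k\le k_0$. Suppose also that $M_\pm\asymp M$ and $k_0\asymp MN^{-1/4}$, which is the scale where $k^2/M^2$ reaches this size. We may then take $\eta=\eta_1=CN^{-1/2}$, $\varrho_2=1/5$ and $\varrho_1=1/5+\eta$. Both Kummer functions are of order $N^{1/5}$, and Eqs. (24) and (25) give

$$
m_k\asymp M\quad\text{for }k\gg MN^{-7/20},\qquad m_k\asymp N^{7/20}k\quad\text{for }k\ll MN^{-7/20}.\tag{28}
$$

## VII. Leading eigenvalue of the linearized RG flow around singular FPs at finite N

The numerical spectrum of Ref. [7] contains two eigenvalues that agree with $-d$ to all the digits quoted. Exponentially small eigenvalue shifts were also observed numerically for the singular Gaussian FP in Ref. [6]. We now compute the splitting of the two leading eigenvalues.

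Consider smooth FPs along $d=3-\alpha/N$ that converge to $S\mathcal A(\tau)$, with $0<\tau<\tau_{\rm BMB}$. By this we mean that $V$ converges locally uniformly, and that $V'$ does so away from $\varrho_0$. We also assume $V'\ge0$ for $\varrho\ge2$, as holds for the limiting potential. We find

$$
d-\frac1\nu\simeq\frac{2\,(N/2)^{2/5}}{\Gamma(2/5)\,(5\varrho_0-1)^{3/5}}\;g_0=e^{-N[I_0+o(1)]}.\tag{29}
$$

The departure of $\nu$ from $1/d$ is thus fixed by the dimensionless mass of the FP. For the parameters of Ref. [7], $N=3600$ and $\varrho_0=0.229$, one has $NI_0\approx17$. This accounts for the degeneracy seen there.

The derivation is a version of Kramers' escape problem [14]. Let $\ell=Nw$ and $Z=e^\ell$. Let $\mu_0\propto\varrho^{N/2-1}e^{-N(d+2)\varrho/2}$ be normalized to one, and set $\mu=\mu_0Z^2$. Linearizing Eq. (3) gives

$$
\partial_s\,\delta w=d\,\delta w+\mu^{-1}(\epsilon\varrho\mu\,\delta w')' .
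$$

As usual, the eigenperturbations are taken in $L^2(\mu)$. The constant one is trivial, and the next one determines $\nu$:

$$
\lambda\equiv d-\frac1\nu=\inf_f\frac{\mathcal D(f)}{\min_{C}\int(f-C)^2\mu},\qquad \mathcal D(f)=\int\epsilon\varrho\mu\,f'^2.\tag{30}
$$

At large $N$, $-N^{-1}\ln\mu$ converges to $\Psi=I-2w_\infty$, where $w_\infty$ belongs to $S\mathcal A(\tau)$. For $\varrho<\varrho_0$, $\Psi=I$. For $\varrho>\varrho_0$, Eq. (4) with $\epsilon=0$ gives $\varrho\Psi'g'=-g(1-g)$. Since $g$ increases up to $\varrho=1$ and then decreases, $\Psi$ is a double well:

- it has a minimum $\Psi(1/5)=0$;
- it has a barrier $\Psi(\varrho_0)=I_0$;
- it has a deeper minimum $\Psi(1)=\frac23-\frac12\ln5<0$.

Fix a small $\eta>0$ and define

$$
T=\int_{\varrho_0-\eta}^{\varrho_0+\eta}\frac{\mathrm d\varrho}{\epsilon\varrho\mu}=e^{N[I_0+o(1)]}.
$$

We first evaluate $T$, and then show that $\lambda\simeq1/T$.

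The FP equation and its derivative, written for $Z$ and $Y=Z'=NgZ>0$, are

$$
\epsilon\varrho Z''+[1-(d+2)\varrho]Z'=-d\,\ell Z,\qquad \epsilon\varrho Y''+[1+\epsilon-(d+2)\varrho]Y'=(2-d\,\ell)Y .
$$

The function $\ell$ increases from $\ell(0)=-Ng_0/d$, which is exponentially small by Eq. (27). Let $\varrho_-$ be the point where $\ell=1/N$. On $[0,\varrho_-]$, Sturm comparison places $Y/Y(0)$ between the two functions $K(\varrho;2\pm d/N,d+2)$. These have the same asymptotic form (23).

We have $Y(0)\simeq Ng_0$ and $\int_0^{\varrho_-}Y\simeq1/N$. Equations (23) and (27) therefore imply $\varrho_-\to\varrho_0$. The integral is dominated by its upper end, and $I'=g_+$, so $g(\varrho_-)\simeq g_+(\varrho_0)/N$.

Now introduce the current $j=\epsilon\varrho\mu_0Y$, in terms of which $T=\int e^{-\ell}\,\mathrm d\ell/j$. Stirling's formula gives $\varrho\mu_0\simeq\sqrt{n/2\pi}\,e^{-n(x-1-\ln x)}$, with $x=(d+2)\varrho$. The exponential cancels that of Eq. (23), and

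$$
j(\varrho)\simeq\frac{2\,n^{2/5}}{\Gamma(2/5)\,(5\varrho-1)^{3/5}}\;g_0\qquad\text{on }[\varrho_0-\eta,\varrho_-].\tag{31}
$$

This interval contributes only $O(1/N)$ to $Tj(\varrho_-)$.

On $[\varrho_-,\varrho_0+\eta]$ we use $\ell$ as the variable. There $1/N\le\ell\le2\eta N$, and the FP equation gives

$$
\partial_\ell g=\frac{(d+2)\varrho-1}{2\varrho}-g-\frac{d\,\ell}{2N\varrho g},\qquad \partial_\ell\ln j=-\frac{d\,\ell}{2N\varrho g^2}.\tag{32}
$$

Let $\beta=g_+(\varrho_0)/2$. The solution starts above the curve $g=\beta(1-e^{-\ell})$. On this curve $\partial_\ell g-\beta e^{-\ell}=\beta-O(\eta)>0$, because $\ell/(1-e^{-\ell})\le1+\ell$. The solution therefore stays above it.

Integrating the second of Eqs. (32) now gives

$$
0\le\ln[j(\varrho_-)/j]\le C\,(\ln N+\ell^2)/N,
$$

with $C$ independent of $\eta$. The right side tends to zero at fixed $\ell$. For small $\eta$, it is at most $\ell/2+o(1)$ on the whole interval. Dominated convergence yields $Tj(\varrho_-)\to\int_0^\infty e^{-\ell}\,\mathrm d\ell=1$. Hence $1/T$ is asymptotic to the middle expression in Eq. (29).

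It remains to compare $\lambda$ with $1/T$. We have just seen that $Z\to1$ uniformly on $[0,\varrho_0-\eta]$, and $\Psi>0$ near $\varrho_0$. Thus $\int_0^\varrho\mu\to1$ for $|\varrho-\varrho_0|\le\eta$. The total weight $\int\mu$ is exponentially large, since $\Psi(1)<0$.

For the upper bound, take $f=1$ below $\varrho_0-\eta$, $f=0$ above $\varrho_0+\eta$, and $f'=-1/(T\epsilon\varrho\mu)$ in between. Then $\mathcal D(f)=1/T$, and the denominator of Eq. (30) tends to one. Hence $\lambda\le(1+o(1))/T$.

For the lower bound, choose $C=f(1)$ and split $\mathcal D=\mathcal D_{[0,1]}+\mathcal D_{[1,\infty)}$. The Cauchy–Schwarz inequality gives

$$
\int_0^1(f-f(1))^2\mu\le\mathcal D_{[0,1]}\iint_{0<\xi<\varrho<1}\frac{\mu(\xi)}{\epsilon\varrho\,\mu(\varrho)}\,\mathrm d\xi\,\mathrm d\varrho .
$$

The region $|\varrho-\varrho_0|\le\eta$ contributes $(1+o(1))T$ to the double integral. Elsewhere $\Psi(\varrho)-\Psi(\xi)$ stays strictly below $I_0$, so the remainder is negligible. The origin causes no difficulty, because $\mu$ is increasing there.

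On $[1,\infty)$ we use the weighted Hardy inequality [15]:

$$
\int_1^\infty(f-f(1))^2\mu\le4B\,\mathcal D_{[1,\infty)},\qquad B=\sup_{\xi>1}\left(\int_\xi^\infty\mu\right)\left(\int_1^\xi\frac{\mathrm d\varrho}{\epsilon\varrho\mu}\right).
$$

The function $\Psi$ increases on $[1,2]$. For $\varrho\ge2$, the assumption $V'\ge0$ gives $(\ln\mu)'\le-N/5$. Consequently $B\le e^{o(N)}\ll T$, and $\lambda\ge(1-o(1))/T$. This completes the derivation of Eq. (29).

## VIII. Conclusion and discussion

At $N=\infty$, the single function $\Phi$ decides both the FP reached by a tricritical bare potential and its mass. A massive trajectory reaches a nontrivial FP exactly when a massive vacuum coexists with the tricritical one. The mass is that of the heaviest such vacuum, which is why it is nonuniversal. The BMB FP is special in that it attracts both massive and massless trajectories. A $\phi^{10}$ interaction is the simplest polynomial that produces the massive ones.

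At finite $N$, the two phases mix through a barrier of height $NI_0$. This mixing removes the mass at $k\sim e^{-NI_0/2}$ and lowers $1/\nu$ below $d$ by $e^{-NI_0}$, both to exponential accuracy. In particular, the boundary layer does not bring the asymptotic exponent of a singular FP back to $1/2$.

The finite-$N$ results have a narrower status than those at $N=\infty$. The bounds (24) and (25), and the vanishing of the mass, are unconditional within the LPA. Equation (29) applies to the FPs of Refs. [5,6], whose existence we have not rederived. Equations (26) and (28) apply to trajectories that remain near the FP. This requires retuning the relevant couplings at each $N$, and we have not constructed that tuning.

Two questions remain open. Extrapolating Eq. (29) to $\varrho_0-1/5\sim N^{-1/2}$ suggests that $\nu$ interpolates between $1/3$ and $1/2$ as a function of $N^{7/10}g_0$, but our proof does not cover this window. Also, the LPA neglects gradient terms that contribute to the cost of an interface between two phases with $\phi=0$. Since coexistence is what generates the mass, such terms could change its fate at finite $N$.
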